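\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sA{{\mathcal A}}
\def\sB{{\mathcal B}}
\def\sE{{\mathcal E}}
\def\sH{{\mathcal H}}
\def\sL{{\mathcal L}}
\def\R{{\mathbb R}}
\def\bS{{\mathbb S}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\1{{\bf 1}}

\begin{document}

\title{\Large\bf Potential theory of subordinate Brownian motions with Gaussian components in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider rotationally invariant L\'evy processes in $\R^d$ with a Gaussian component and a regular jump kernel, such as the process generated by $\Delta+\Delta^{\alpha/2}$. We prove a boundary Harnack principle of finite rank which holds uniformly over all open sets. Near any boundary point, the values at $n_d$ suitably chosen points determine every non-negative harmonic function vanishing outside the set, up to an arbitrarily small relative error. Here $n_2=4$, $n_3=5$, and $n_d=7$ for all $d\ge4$. We also show that the Martin boundary of every bounded open set projects continuously onto the Euclidean boundary, with at most $n_d$ minimal points in each fibre. The ranks $4$ and $5$ are optimal. For Brownian motion without jumps there is no finite bound.
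\end{abstract}

\section{Introduction}

Let $d\ge2$ and let $X=(X_t,\P_x)$ be the L\'evy process in $\R^d$ with generator $\sL=\Delta+\sA$, where
$$
\sA f(x)=\lim_{\eps\downarrow0}\int_{\{|z|>\eps\}}\big(f(x+z)-f(x)\big)J(z)\,dz,\qquad J(z)=j(|z|),
$$
and $\int(1\wedge|z|^2)J(z)\,dz<\infty$. The basic example is $\sL=\Delta+\Delta^{\alpha/2}$ with $0<\alpha<2$. Two questions are central to the potential theory of $X$ in an open set $D$. How do non-negative harmonic functions behave near a part of $\partial D$ where they vanish? And what is the Martin boundary of $D$?

When only one of the two parts of $\sL$ is present, the answers are of very different kinds. For the Laplacian they depend on the geometry of $D$. At most two minimal Martin boundary points lie over a boundary point of a Denjoy domain (see \cite{Be}). In a John domain their number is bounded in terms of the John constant \cite{AHL}. In general there is no bound: if the segments $\{te^{i\vartheta}:0\le t\le\frac12\}$, $\vartheta\in\{0,1,\frac12,\frac13,\dots\}$, are removed from the unit disc, then infinitely many minimal points lie over the origin. For $\Delta^{\alpha/2}$ the geometry plays no role. Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} proved that ratios of non-negative harmonic functions have boundary limits, uniformly over all open sets, and that there is one Martin kernel for each boundary point. Extensions to large classes of purely discontinuous processes are given in \cite{JK,KSV2}.

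For operators with both parts, the boundary decay rate and the Martin boundary of $C^{1,1}$ open sets were found in \cite{CKSV1,CKSV2} for $\Delta+\Delta^{\alpha/2}$, and by Kim, Song and Vondra\v{c}ek \cite{KSV} for subordinate Brownian motions with Gaussian components. Chen and Wang \cite{CW1} showed that the scale invariant boundary Harnack principle holds in Lipschitz domains with sufficiently wide interior cones, and that it fails in narrow cones. See \cite{CW2,LZ,W} for further recent work. In an arbitrary open set, Bogdan, Kumagai and Kwa\'snicki \cite{BKuK} proved that ratios of non-negative harmonic functions vanishing near a boundary point are bounded. Their constant is not scale invariant, so the inequality cannot be iterated to produce limits. In fact, a one-dimensional example of Juszczyszyn and Kwa\'snicki \cite{JK} shows that the limits need not exist when there is a Gaussian component. To our knowledge, no substitute for the theory of \cite{BKK,JK} has been available for such processes.

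This paper provides one. We show that in every open set the boundary behaviour at a point is described by at most seven parameters, whatever the dimension. Our standing assumption is the following.

\medskip\noindent
{\bf (J)} {\it The function $j:(0,\infty)\to(0,\infty)$ is continuous and strictly decreasing, $j(r)\le c\,j(2r)$ for $0<r\le1$, and $\log j$ is uniformly continuous on $[1,\infty)$.}

\medskip\noindent
All the processes of \cite{KSV} satisfy (J), as we check in Section 2. We write $\tau_D$ for the first exit time of $X$ from $D$.

\begin{defn}
A Borel function $f:\R^d\to[0,\infty)$ is regular harmonic in a bounded open set $O$ if $f(x)=\E_x[f(X_{\tau_O})]$ for all $x\in O$. It is harmonic in $D$ if it is regular harmonic in each open set with compact closure in $D$. For $Q\in\partial D$ and $R>0$, we let $\sH(D,Q,R)$ be the class of non-negative functions which are regular harmonic in $D\cap B(Q,R)$ and vanish on $B(Q,R)\setminus D$.
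\end{defn}

Put
$$
n_2:=4,\qquad n_3:=5,\qquad n_d:=7\quad\text{for }d\ge4.
$$
Here is our main theorem.

\begin{thm}\label{t:main}
For all $R>0$ and $\eps>0$ there is $r=r(d,j,R,\eps)\in(0,R)$ with the following property. For every open set $D\subset\R^d$ and every $Q\in\partial D$, there are points $x_1,\dots,x_{n_d}\in D\cap B(Q,r)$ and real functions $\psi_1,\dots,\psi_{n_d}$ on $D\cap B(Q,r)$ such that
\begin{equation}\label{e:main}
\Big|f(x)-\sum_{i=1}^{n_d}\psi_i(x)f(x_i)\Big|\le\eps f(x)
\qquad\text{for all }x\in D\cap B(Q,r),\ f\in\sH(D,Q,R).
\end{equation}
\end{thm}

With one term in the sum, \eqref{e:main} would be the uniform convergence of ratios proved in \cite{BKK,JK} for purely discontinuous processes. For fixed $D$ and $Q$, let $\sH_Q$ consist of the functions that belong to $\sH(D,Q,R)$ for some $R>0$ and are positive in $D$ near $Q$.

\begin{cor}\label{c:asym}
For every open set $D$ and every $Q\in\partial D$ there are $f_1,\dots,f_{n_d}\in\sH_Q$ such that each $f\in\sH_Q$ satisfies, with suitable real constants $c_i(f)$,
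$$
f(x)=(1+o(1))\sum_{i=1}^{n_d}c_i(f)f_i(x)\qquad\text{as }D\ni x\to Q.
$$
\end{cor}

Now let $D$ be a bounded open set with Green function $G_D$. Fix $x_0\in D$ and put $M_D(x,y):=G_D(x,y)/G_D(x_0,y)$. Let $\partial_MD$ be the Martin boundary of $D$ in the sense of \cite{KW}, and let $\partial_mD$ be the set of $\xi\in\partial_MD$ for which the Martin kernel $M_D(\cdot,\xi)$ is a minimal harmonic function. For $Q\in\partial D$ put $P_D(x,Q):=\int_DG_D(x,y)J(y-Q)\,dy$, which may be infinite.

\begin{thm}\label{t:martin}
Let $D$ be any bounded open set in $\R^d$.
\begin{description}
\item{(a)} The identity of $D$ extends to a continuous map $\pi$ from $D\cup\partial_MD$ onto $\overline D$.
\item{(b)} For each $Q\in\partial D$, the kernels $M_D(\cdot,\xi)$, $\xi\in\pi^{-1}(Q)$, span a space of dimension at most $n_d$, and $\pi^{-1}(Q)$ contains at most $n_d$ points of $\partial_mD$.
\item{(c)} Each of these kernels is a non-negative linear combination of the minimal ones among them and, when it is finite, of $P_D(\cdot,Q)$.
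\item{(d)} There are Borel sets $E_1,\dots,E_{n_d}\subset\partial D$ and Borel maps $\xi_i:E_i\to\partial_mD$ with $\pi(\xi_i(Q))=Q$ such that every non-negative function $h$, harmonic in $D$ and zero outside $D$, has a unique representation
$$
h(x)=\sum_{i=1}^{n_d}\int_{E_i}M_D(x,\xi_i(Q))\,\nu_i(dQ)
$$
with finite measures $\nu_i$ on $E_i$.
\end{description}
\end{thm}

The next result shows that the ranks $n_2$ and $n_3$ cannot be lowered, in particular for $\Delta+\Delta^{\alpha/2}$.

\begin{thm}\label{t:sharp}
Suppose in addition that $j(r)\le c\,r^{-d-\alpha}$ on $(0,1]$ for some $\alpha<2$. Let $N=3$ if $d=2$ and $N=4$ if $d\ge3$. There is a bounded open set $D$ with $0\in\partial D$ such that the Martin kernels over $0$ span a space of dimension at least $N+1$, and at least $N$ of them are minimal harmonic. Theorem \ref{t:main} and Corollary \ref{c:asym} are false with $N$ in place of $n_d$.
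\end{thm}

\begin{remark}{\rm
The following picture explains the numbers, although the proofs do not rely on it. Because of the jumps, harmonic functions are locally integrable. If a cone carries a positive classical harmonic function of degree $p$ vanishing on its boundary, then its Martin kernel at the vertex has size $|x|^{2-d-p}$. This is integrable exactly when $p<2$. There is room for three disjoint cones of this kind in the plane, and for four in space. One more parameter accounts for the direct jumps to the vicinity of the vertex.

Three things remain undetermined. For $d\ge4$ we do not know whether the optimal rank is $5$, $6$ or $7$. For $d=2,3$ we do not decide whether the largest number of minimal points in a fibre is $n_d-1$ or $n_d$. Finally, the radius $r$ in Theorem \ref{t:main} comes from a compactness argument and is not explicit.}
\end{remark}

We now outline the proof. We normalize Green functions to be probability densities and let their poles tend to a point, allowing the open set to vary. The limits, and all their linear combinations, satisfy a Kato type inequality in which no open set appears. The core of the paper is Theorem \ref{t:dim}, which says that any $n_d+1$ such limits are linearly dependent.

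The classical way to prove a bound of this type is to construct subharmonic functions with disjoint supports and to compare their growth by Carleman's method. See \cite{FH,Be,AHL}, and the monotonicity formulas of \cite{ACF,CTV}. We start from the same idea, but by itself it is not sufficient here. A subsolution can pass through a long range of scales in a single jump, without occupying any part of the spheres in between. The new point is that the subsolutions can be chosen so that, at each scale, at most one of them gains from long jumps. The jumps then act as one additional channel, and the product of energies in \cite{ACF,CTV} is replaced by the almost monotone quantity \eqref{e:Phi}. In the plane four quadrants are exactly critical, so all errors have to be summable over the scales. We achieve this by absorbing the short jumps into the Laplacian.

Section 2 contains the basic estimates, and Section 3 an inequality for disjoint subsets of the sphere. The dimension bound is proved in Section 4. Theorem \ref{t:main} and Corollary \ref{c:asym} are proved in Section 5. Section 6 constructs the extremal example, and Section 7 gives the proofs of Theorems \ref{t:martin} and \ref{t:sharp}.

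From now on $n:=n_d$, $B_r:=B(0,r)$ and $\kappa:=(d-2)/2$. The constants $C_0,C_1$ are fixed, while $c$ may change from line to line. All constants may depend on $d$ and $j$. Inequalities involving $\sL$ or $\Delta$ of a non-smooth function are meant in the sense of distributions.

\section{Setting and Preliminary Results}

The processes of \cite{KSV} have $j(r)=\int_0^\infty(4\pi t)^{-d/2}e^{-r^2/(4t)}\mu(dt)$, where $\mu$ is the L\'evy measure of the subordinator. By \cite[Section 2]{KSV}, $j(r)\le cj(2r)$ for $r\le1$ and $j(r)\le cj(r+1)$ for $r>1$. The function $s\mapsto\log j(\sqrt s)$ is convex and strictly decreasing. Hence, for $r>2$,
$$
|(\log j)'(r)|\le\frac{2r}{2r-1}\log\frac{j(r-1)}{j(r)}\le2\log c,
$$
and (J) holds.

We return to a general $j$ satisfying (J). Put
$$
J_\rho:=J\1_{\{|z|\ge\rho\}},\qquad \sigma(\rho):=\frac1{2d}\int_{B_\rho}|z|^2J(z)\,dz.
$$
Then $\sigma(0+)=0$ and, by monotonicity, $\rho^{d+2}j(\rho)\le c\,\sigma(\rho)$. For all $\rho,R>0$, (J) gives
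\begin{align}
&C_0^{-1}J(x)\le J(x-y)\le C_0J(x)&&\text{if }|y|\le1\wedge(|x|/2),\label{e:J1}\\
&c(\rho,R)^{-1}J_\rho(x-y)\le1\wedge J(y)\le c(R)J(x-y)&&\text{if }|x|\le R,\label{e:J2}\\
&\sup\nolimits_{|y|\ge\rho}\,|J(x-y)/J(y)-1|\to0&&\text{as }x\to0.\label{e:J3}
\end{align}

Let $g_s$ be the Green function of $\Delta$ in $B_s$ with pole at $0$, extended by zero. Then $\int g_s=s^2/(2d)$, and $\Delta g_s+\delta_0$ is the uniform distribution on $\partial B_s$. Put $k_\rho(x):=\int_{B_\rho}g_{|z|}(x)J(z)\,dz$. This function is non-negative and radial, vanishes outside $B_\rho$, increases with $\rho$, and has integral $\sigma(\rho)$. For $u\in C_c^\infty(\R^d)$, and by duality for $u\in L^1(\R^d)$,
\begin{equation}\label{e:split}
\sL u=\Delta(u+k_\rho*u)+\sB_\rho u,\qquad \sB_\rho u:=J_\rho*u-\|J_\rho\|_1u.
\end{equation}

We use the following standard facts (see \cite{FOT} and \cite[Section 2]{KSV}). The Dirichlet form of $X$ has domain $H^1(\R^d)$ and equals $\sE(u,w)=\int\nabla u\cdot\nabla w+\sE^J(u,w)$, where
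$$
\sE^J(u,w):=\frac12\iint(u(x)-u(y))(w(x)-w(y))J(x-y)\,dx\,dy.
$$
Let $D$ be a bounded open set. The function $G_D$ is symmetric, positive on $D\times D$ and continuous there off the diagonal. We extend it by zero. For $F\in L^2(D)$, the potential $G_DF$ is the unique element of $H_0^1(D)$ with $\sE(G_DF,w)=\int Fw$ for all $w\in H^1_0(D)$. The mean exit time $T_D:=G_D1$ is bounded and continuous in $D$. We have the formulas of Dynkin and of Ikeda and Watanabe: for $x\in D$,
\begin{align}
&\E_x[\varphi(X_{\tau_D})]=\varphi(x)+G_D\sL\varphi(x),&&\varphi\in C_c^\infty(\R^d),\label{e:dynkin}\\
&\P_x(X_{\tau_D}\in A)=\int_DG_D(x,z)\int_AJ(z-y)\,dy\,dz,&&A\subset\R^d\setminus\overline D.\label{e:IW}
\end{align}
Define
$$
K_D(x,y):=G_D(x,y)/T_D(y),\qquad y\in D.
$$
Each $K_D(\cdot,y)$ is a probability density. By Scheff\'e's lemma, $y\mapsto K_D(\cdot,y)$ is continuous from $D$ to $L^1$.

Let $W$ be another open set. A function $u\in H^1(\R^d)$ with bounded support is called a {\it $D$-solution in $W$} if $\varphi u\in H_0^1(D)$ for all $\varphi\in C_c^\infty(W)$, and $\sE(u,w)=0$ for all $w\in H_0^1(D)$ with compact support in $W$. The next lemma gives versions of the inequalities of Kato and Caccioppoli.

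\begin{lemma}\label{l:kato}
Let $u$ be a $D$-solution in $W$.
\begin{description}
\item{(a)} $\sL(u^+\1_W)\ge-\big(J*(u\1_{W^c})\big)^+$ in $W$. In particular, if $u\ge0$ then $\sL u\ge0$ in $W$.
\item{(b)} If $\rho\le R$ and the $2\rho$-neighbourhood $A'$ of an open set $A$ is contained in $W$, then
$$
\int_A|\nabla u|^2\le c(R)\rho^{-2}\int_{A'}u^2+\int_{A'}|u|\,(J_\rho*|u|).
$$
\end{description}
\end{lemma}

\pf (a) Let $0\le\varphi\in C_c^\infty(W)$, $\psi(s):=(s^+/\eps)\wedge1$ and $\Psi(s):=\int_0^s\psi$. Then $w:=\varphi\psi(u)\in H^1_0(D)$, so $\sE(u,w)=0$. Put $u':=u\1_W$ and $u'':=u-u'$, and note that $w=\varphi\psi(u')$. Since $\psi$ is non-decreasing and $0\le\psi\le1$,
$$
\int\nabla u\cdot\nabla w\ge-\int\Psi(u')\Delta\varphi,\qquad
\sE^J(u'',w)=-\int w\,(J*u'')\ge-\int\varphi\,(J*u'')^+.
$$
By convexity of $\Psi$, we have $(s-t)(a\psi(s)-b\psi(t))\ge(\Psi(s)-\Psi(t))(a-b)$ for $a,b\ge0$. Therefore
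$$
\sE^J(u',w)\ge\sE^J(\Psi(u'),\varphi)=-\int\Psi(u')\sA\varphi.
$$
These double integrals converge absolutely, because $u'\in L^2$ and $u'=u$ near the support of $\varphi$. Add the three inequalities and let $\eps\downarrow0$.

(b) We may assume that $A$ is bounded. Take a smooth $\varphi$ with $0\le\varphi\le1$, $\varphi=1$ on $A$, $|\nabla\varphi|\le2/\rho$, and with compact support in the $\rho$-neighbourhood of $A$. Since $\sE(u,\varphi^2u)=0$,
$$
\sE(\varphi u,\varphi u)=\int u^2|\nabla\varphi|^2+\frac12\iint u(x)u(y)(\varphi(x)-\varphi(y))^2J(x-y)\,dx\,dy.
$$
For $|x-y|<\rho$ the integrand vanishes unless $x,y\in A'$, and we use $|\varphi(x)-\varphi(y)|\le2|x-y|/\rho$. For $|x-y|\ge\rho$ we use $(\varphi(x)-\varphi(y))^2\le\1_{A'}(x)+\1_{A'}(y)$. \qed

\begin{lemma}\label{l:mean}
Let $\rho\le R$ and $0\le u\in L^1(\R^d)$. If $\sL u\ge0$ in $B(x,2\rho)$, then
$$
u\le c(R)\Big(\rho^{-d}\int_{B(x,3\rho)}u+\rho^2\sup_{B(x,2\rho)}J_\rho*u\Big)\qquad\text{a.e. in }B(x,\rho).
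$$
Moreover, for every open set $D\subset B_R$,
\begin{equation}\label{e:K}
K_D(x,y)\le c(R)|x-y|^{-d},\qquad x,y\in D.
\end{equation}
\end{lemma}

\pf Let $a$ be the supremum in the statement. By \eqref{e:split}, the function $u+k_\rho*u+a|\cdot-x|^2/(2d)$ is subharmonic for $\Delta$ in $B(x,2\rho)$. It dominates $u$, so the classical mean value inequality gives the first claim. By \eqref{e:dynkin}, $\sL K_D(\cdot,y)\ge0$ in $\R^d\setminus\{y\}$. We obtain \eqref{e:K} by taking $\rho=|x-y|/2$ and using $J_\rho*K_D(\cdot,y)\le j(\rho)\le c\rho^{-d-2}$. \qed

\section{Analysis on the sphere}

Let $\bS$ be the unit sphere of $\R^d$, and write $\|\cdot\|$ for the norm of $L^2(\bS)$. The next lemma is an inequality of Friedland--Hayman type \cite{FH}. The passage to Gaussian space, and the use of convexity there, follow an idea of Beckner, Kenig and Pipher (see \cite[Chapter 12]{CS}).

\begin{lemma}\label{l:sphere}
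There are a non-increasing function $p:[0,1]\to[0,\infty]$ with $p(0)=\infty$, and constants $\gamma_0\in[0,\frac12]$ and $\gamma_1\in(0,\frac12]$, with $\gamma_0>0$ when $d\ge3$, such that the following hold.
\begin{description}
\item{(a)} If $0\ne g\in H^1(\bS)$ and $|\{g\ne0\}|\le s|\bS|$, then $\|\nabla_\bS g\|^2+\kappa^2\|g\|^2\ge(\kappa+p(s))^2\|g\|^2$.
\item{(b)} If $s_1+\dots+s_n\le1$, then $\sum_{i=1}^np(s_i)\ge2n+\gamma_0$.
\item{(c)} If $s_0+\dots+s_n\le1$, then $\sum_{i=0}^np(s_i)\ge2(n+1)+\gamma_1$.
\end{description}
When $d=2$, $p(s)\ge\frac12$ for all $s<1$.
\end{lemma}

\pf For $d=2$ put $p(s):=1/(2s)$ for $s<1$, and $p(1):=0$. Then (a) is Wirtinger's inequality on the arcs of $\{g\ne0\}$. For $k\ge2$ numbers with sum at most one we have $\sum p(s_i)\ge k^2/2$. This gives (b) and (c) with $\gamma_0=0$ and $\gamma_1=\frac12$.

For $d\ge3$ put $p:=0$ on $(\frac12,1]$. On $(0,\frac12]$ we will find a convex decreasing $p\ge0$ which satisfies (a) and
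\begin{equation}\label{e:two}
n\,p(1/n)>2n,\qquad (n-1)\,p\big(1/(2n-2)\big)>2n.
\end{equation}
Then (b) follows from Jensen's inequality. We apply it to all the $s_i$ if none exceeds $\frac12$, and otherwise to the $n-1$ smallest ones. Averaging (b) over the subsets of size $n$ gives (c).

Let $d=3$. Spherical symmetrization does not increase the Dirichlet integral \cite{Sp}. So $\|\nabla_\bS g\|^2/\|g\|^2$ is at least the first Dirichlet eigenvalue of a cap of area $s|\bS|$. With the area of concentric caps as the variable, this eigenvalue is $\mu(s)/s$, where
$$
\mu(s):=\inf\Big\{\int_0^1x(1-sx)\phi'(x)^2dx:\ \phi\in C^1[0,1],\ \phi(1)=0,\ \int_0^1\phi^2=1\Big\}.
$$
Being an infimum of affine functions, $\mu$ is concave. The hemisphere gives $\mu(\frac12)=1$, and $4\mu(0)=5.78\ldots$ is the first Dirichlet eigenvalue of the unit disc. Thus $\mu(s)\ge1.4-0.8s$ on $[0,\frac12]$, and (a) holds with
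$$
p(s):=\sqrt{1.4/s-0.55}-\tfrac12.
$$
A function $\sqrt{a/s-b}$ is convex for $s\le3a/(4b)$, so $p$ is convex. Also $p(\frac15)=\sqrt{6.45}-\frac12>2$ and $p(\frac18)=\sqrt{10.65}-\frac12>\frac52$. This is \eqref{e:two}.

Let $d\ge4$. Define $q>0$ by $\|\nabla_\bS g\|^2=q(q+d-2)\|g\|^2$, so that the left side in (a) is $(\kappa+q)^2\|g\|^2$. Put $u(x):=|x|^q|g(x/|x|)|$, and let $Z$ be a standard Gaussian vector in $\R^d$. Since $\E|Z|^{2q}=(2q+d-2)\E|Z|^{2q-2}$, we have
$$
\E|\nabla u(Z)|^2=q\,\E\,u(Z)^2,\qquad \P(u(Z)>0)\le s.
$$
Gaussian symmetrization does not increase the Dirichlet integral \cite{E}. Hence $q\ge p(s):=\lambda(a(s))$, where $\P(Z_1>a(s))=s$ and $\lambda(a)$ is the first Dirichlet eigenvalue of $-\phi''+x\phi'$ on $(a,\infty)$.

This operator is unitarily equivalent to $-d^2/dx^2+x^2/4-1/2$. For a convex potential, the first Dirichlet eigenvalue is convex under Minkowski combinations of convex domains \cite[Section 6]{BL}. So $\lambda$ is convex and increasing. Since $a(s)$ is convex and decreasing on $(0,\frac12]$, so is $p$. The eigenfunctions $x$ and $x^2-1$ show that $\lambda(0)=1$ and $\lambda(1)=2$, whence $\lambda(a)\ge1+a$ for $a\ge1$. Finally,
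$$
\P(Z_1>1)=0.158\ldots>\tfrac17,\qquad \P(Z_1>\tfrac43)=0.091\ldots>\tfrac1{12}.
$$
Therefore $p(\frac17)>2$ and $p(\frac1{12})>\frac73$, which is \eqref{e:two}. \qed

\section{Analysis on the punctured space}

\begin{defn}\label{d:adm}
A finite signed measure $U=u\,dx+a\delta_0$ with bounded support is called admissible if $u\in H^1(\{|x|>r\})$ for all $r>0$,
\begin{equation}\label{e:A1}
\lim_{r\downarrow0}\int_{\{|x|>r\}}\big(r^{d+2}|\nabla u|^2+r^du^2\big)\,dx=0,
\end{equation}
and, for all $r>0$,
\begin{equation}\label{e:A2}
\sL\big(u^+\1_{\{|x|>r\}}\big)\ge-\Big(\int_{\overline B_r}J(\cdot-y)\,U(dy)\Big)^+\qquad\text{in }\{|x|>r\}.
\end{equation}
\end{defn}

\begin{prop}\label{p:comp}
Let $D_\ell\subset B_R$, $\ell\ge1$, be open sets. For $i$ in a finite index set, let $y_{\ell,i}\in D_\ell$ tend to $0$ as $\ell\to\infty$. Then there are probability measures $U_i=u_i\,dx+a_i\delta_0$ such that, along a subsequence,
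$$
K_{D_\ell}(x,y_{\ell,i})\,dx\to U_i\ \text{ weakly},\qquad K_{D_\ell}(\cdot,y_{\ell,i})\to u_i\ \text{ in }L^2(\{|x|>r\})\text{ for all }r>0.
$$
Every linear combination of the $U_i$ is admissible, and $\|u_i\|_{H^1(\{|x|>r\})}\le c(r,R)$. If $D_\ell=D$ for all $\ell$, then $\chi u_i\in H^1_0(D)$ for each smooth $\chi$ vanishing near $0$.
\end{prop}

\pf Let $u_{\ell,i}$ be the average of $K_{D_\ell}(\cdot,y)$ over $y$ in a closed ball in $D_\ell$ centred at $y_{\ell,i}$. We take its radius less than $1/\ell$, and so small that $\|u_{\ell,i}-K_{D_\ell}(\cdot,y_{\ell,i})\|_1\le1/\ell$. In view of \eqref{e:K}, it is enough to prove the convergence statements for $u_{\ell,i}$.

Fix real numbers $t_i$ and put $v_\ell:=\sum_it_iu_{\ell,i}$. This is the Green potential of a bounded function whose support shrinks to $\{0\}$. So, for fixed $r\le R$ and large $\ell$, $v_\ell$ is a $D_\ell$-solution in $\{|x|>r/2\}$, and $|v_\ell(x)|\le c|x|^{-d}$ there. Also $\|v_\ell\|_1\le c$. Lemma \ref{l:kato}(b) with $\rho=r/4$ gives
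\begin{equation}\label{e:cacc}
r^{d+2}\int_{\{|x|>r\}}|\nabla v_\ell|^2\le c\,r^d\int_{\{|x|>r/2\}}v_\ell^2+c\,\sigma(r),
\end{equation}
where $c$ depends only on $R$ and the $t_i$. By Rellich's theorem and a diagonal argument, a subsequence of $u_{\ell,i}$ converges, outside each ball $B_r$, strongly in $L^2$ and weakly in $H^1$. The remaining mass concentrates at $0$. This proves all the assertions except admissibility.

Let $u:=\sum t_iu_i$. Since $u\in L^1$ and $|u(x)|\le c|x|^{-d}$,
$$
r^d\int_{\{|x|>r\}}u^2\le c\int\big(1\wedge(r/|x|)^d\big)|u(x)|\,dx\to0\qquad\text{as }r\downarrow0.
$$
As \eqref{e:cacc} passes to the limit, we get \eqref{e:A1}. By Lemma \ref{l:kato}(a), \eqref{e:A2} holds for $v_\ell\,dx$ when $\ell$ is large. The left side converges as a distribution. The right side converges pointwise in $\{|x|>r\}$, and boundedly on compact subsets. Hence \eqref{e:A2} holds for $\sum t_iU_i$. \qed

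The rest of this section is devoted to the following result.

\begin{thm}\label{t:dim}
Let $U_0,\dots,U_n$ be non-negative measures all of whose linear combinations are admissible. Then $U_0,\dots,U_n$ are linearly dependent.
\end{thm}

We first produce combinations whose positive parts are disjoint in a strong sense.

\begin{lemma}\label{l:sep}
Let $U_0,\dots,U_n$ be linearly independent finite non-negative measures, and let $A\ge1$. Their linear span contains $V_0,\dots,V_n$ whose positive parts are non-zero and mutually singular, and which satisfy
$$
V_i\le V_i^+-A\sum_{l\ne i}V_l^+,\qquad i=0,\dots,n.
$$
\end{lemma}

\pf Let $\Sigma:=\sum U_i$ and $\mathbf h:=(dU_i/d\Sigma)_{i=0}^n$. Let $Y$ be the support of the image of $\Sigma$ under $\mathbf h$. It is a compact subset of the hyperplane $\{\sum z_i=1\}$, and it spans $\R^{n+1}$ by linear independence.

By Straszewicz's theorem \cite[Section 18]{Ro}, the convex hull of $Y$ is the closed convex hull of its exposed points. So there are at least $n+1$ distinct exposed points $e_0,\dots,e_n$, and they belong to $Y$. Choose linear forms $\lambda_i$ with $\lambda_i(e_i)=0$ and $\lambda_i>0$ on $Y\setminus\{e_i\}$. By compactness there is $\eps>0$ such that $\lambda_i+\lambda_l\ge(A+2)\eps$ on $Y$ whenever $i\ne l$.

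Put $g_i:=\eps-\lambda_i$ and $V_i:=g_i(\mathbf h)\Sigma$. The measure $V_i$ belongs to the span, and $V_i^+\ne0$ because $g_i(e_i)>0$. At a point of $Y$ where $g_l>0$, we have $g_i\le-A\eps\le-Ag_l$ for all $i\ne l$. This proves the remaining claims. \qed

Next we estimate one subsolution across one annulus. Fix $R\ge1$. Until the end of this section $m\le0$ is an integer and $r=e^m$. For $v\in H^1(\{|x|>r\})$ with bounded support, and $t\ge m$, put $\wh v(t,\omega):=e^{\kappa t}v(e^t\omega)$, $\omega\in\bS$, and
$$
H_v(t):=\|\wh v(t)\|^2,\qquad
E_v(t):=\int_t^\infty\big(\|\partial_t\wh v\|^2+\|\nabla_\bS\wh v\|^2+\kappa^2\|\wh v\|^2\big).
$$
Polar coordinates and the Cauchy--Schwarz inequality give, for $t,t'\ge m$,
\begin{equation}\label{e:polar}
\int_{\{|x|>e^t\}}|\nabla v|^2=E_v(t)+\kappa H_v(t),\qquad
\big|H_v(t)^{1/2}-H_v(t')^{1/2}\big|^2\le|t-t'|\,E_v(m).
\end{equation}
We use the norms
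$$
[v]_m^2:=r^{d+2}E_v(m),\qquad \|v\|_m^2:=r^{d+2}\big(E_v(m)+H_v(m)\big).
$$
By \eqref{e:polar}, $\|v\|_m^2$ is comparable to $r^{d+2}\int_{\{|x|>r\}}|\nabla v|^2+r^d\int_{\{r<|x|<er\}}v^2$. Moreover, with a constant $C_1=C_1(d)\ge e^2$,
\begin{gather}
r^{d+2}H_v(t)\le(1+t-m)\|v\|_m^2\quad(t\ge m),\qquad \|v\|_{m+1}\le C_1\|v\|_m,\label{e:N1}\\
\|v(\cdot-z)\|_m\le c\|v\|_{m-1}\qquad(|z|\le r/2).\label{e:N2}
\end{gather}

The errors will be measured by
$$
\eps_m:=r^2+\int_{B_{2R}}|z|^2\Big(\frac{|z|}r\wedge\frac r{|z|}\Big)^{1/2}J(z)\,dz,
\qquad
\eps_m^*:=\begin{cases}\eps_m,&d=2,\\ \eps_m+\sigma(r),&d\ge3.\end{cases}
$$
Summing under the integral sign shows that $\sum_{m\le0}\eps_m<\infty$. Define the probability measure
$$
\mu_m:=\frac{\delta_0+k_{r/2}(z)\,dz}{1+\sigma(r/2)},
$$
which is carried by $\overline B_{r/2}$. Directly from the definitions,
\begin{equation}\label{e:eps}
r^2\|J_{r/2}\|_1+r\int_{B_{2R}\setminus B_r}|z|J(z)\,dz+\int\Big(\frac{|z|}r\Big)^{1/2}\mu_m(dz)\le c\,\eps_m.
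\end{equation}
Since $k_\rho$ increases with $\rho$, the total variation of $\mu_{m+1}-\mu_m$ is at most $2(\sigma(er/2)-\sigma(r/2))\le c\eps_m$. Hence \eqref{e:N2} gives
\begin{equation}\label{e:smooth}
\|\mu_m*v-v\|_m\le c\,\sigma(r)\|v\|_{m-1},\qquad
\|\mu_{m+1}*v-\mu_m*v\|_{m+1}\le c\,\eps_m\|v\|_m.
\end{equation}

\begin{lemma}\label{l:step}
Let $\Lambda\ge1$, $b\ge0$ and $\sigma(r)\le1$. Let $v\ge0$ be an integrable function which vanishes outside $B_R$, belongs to $H^1(\{|x|>r/e\})$, and satisfies
$$
\sL\big(v\1_{\{|x|>r/e\}}\big)\ge-bJ\qquad\text{in }\{|x|>r\}.
$$
Put $s(t):=|\{\wh v(t)>0\}|/|\bS|$ and $\theta:=\exp\big(2-\int_m^{m+1}(p(s(t))\wedge\Lambda)\,dt\big)$. Then, with $c=c(R,\Lambda)$,
$$
[\mu_m*v]_{m+1}^2\le\theta^2[\mu_m*v]_m^2+c\,\eps_m^*\|v\|_{m-1}\big(\|v\|_{m-1}+b\big).
$$
\end{lemma}

\pf Put $v':=v\1_{\{|x|>r/e\}}$ and $g:=\mu_m*v'$. Then $g\ge0$, $g$ vanishes outside $B_{2R}$, $g=\mu_m*v$ in $\{|x|>r\}$, and $\|g\|_m\le c\|v\|_{m-1}$. By \eqref{e:split},
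\begin{equation}\label{e:sub}
(1+\sigma(r/2))\,\Delta g\ge-F\quad\text{in }\{|x|>r\},\qquad F:=\sB_{r/2}v'+bJ.
\end{equation}

{\it Step 1: the right-hand side.} The Fourier transform of $\mu_m$ is non-negative because $\sigma(r/2)\le1$, and the symbol of $\sB_{r/2}$ is non-positive. So $\int_{\R^d}g\,\sB_{r/2}v'\le0$ by Plancherel's theorem. Using \eqref{e:N1} and \eqref{e:eps}, we get for $t\in[m,m+1]$
$$
\int_{\{|x|>e^t\}}g\,\sB_{r/2}v'\le-\int_{B_{e^t}}g\,\sB_{r/2}v'\le\|J_{r/2}\|_1\int_{B_{er}}gv'\le c\,r^{-d-2}\eps_m\|v\|_{m-1}^2.
$$
By \eqref{e:N1}, the mean of $g$ over $\partial B_\rho$ is at most $c\,r^{-d}(\rho/r)\|g\|_m$ for $\rho\ge r$. Hence \eqref{e:eps} gives $\int_{\{|x|>r\}}gJ\le c\,r^{-d-2}\eps_m\|v\|_{m-1}$. Altogether, for $t\in[m,m+1]$,
$$
\int_{\{|x|>e^t\}}gF\le\Theta:=c\,r^{-d-2}\eps_m\|v\|_{m-1}\big(\|v\|_{m-1}+b\big).
$$
Test \eqref{e:sub} with $\varphi g$, where $\varphi(x):=((\log|x|-t)^+/\eps)\wedge1$, and let $\eps\downarrow0$. For a.e.\ $t\in(m,m+1)$ this gives
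$$
\int_{\{|x|>e^t\}}|\nabla g|^2+\int_\bS\wh g\,(\partial_t\wh g-\kappa\wh g)\le\Theta.
$$
By \eqref{e:polar}, it follows that
\begin{equation}\label{e:flux}
E_g(t)\le\|\wh g(t)\|\,\|\partial_t\wh g(t)\|+\Theta.
\end{equation}

{\it Step 2: the inequality on spheres.} Write $q(t):=p(s(t))\wedge\Lambda$. We claim that for a.e.\ $t\in(m,m+1)$,
\begin{equation}\label{e:pert}
\big(\|\nabla_\bS\wh g\|^2+\kappa^2\|\wh g\|^2\big)^{1/2}\ge(\kappa+q(t))\|\wh g\|-\zeta(t),
\quad\text{where}\quad
r^{d+2}\int_m^{m+1}\zeta^2\le c\,(\eps_m^*)^2\|v\|_{m-1}^2.
\end{equation}
If $d\ge3$, apply Lemma \ref{l:sphere}(a) to $\wh v(t)$ and use the triangle inequality. This gives the first inequality with $\zeta(t):=c\|\wh g(t)-\wh v(t)\|_{H^1(\bS)}$, and the second follows from \eqref{e:smooth}.

If $d=2$, let $\zeta_0(t):=\|\wh g(t)-\wh v(t)\|_{L^\infty(\bS)}$. The function $(\wh g(t)-\zeta_0(t))^+$ vanishes wherever $\wh v(t)$ does, and it differs from $\wh g(t)$ by at most $\zeta_0(t)$. Applying Lemma \ref{l:sphere}(a) to it gives the first inequality with $\zeta:=c\zeta_0$. For $|z|\le r/2$ let $\phi_z:=v(\cdot-z)-v$. With $I:=\int_{\{|x|>r/e\}}|\nabla v|^2\le cr^{-4}\|v\|_{m-1}^2$, we have
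$$
\int_m^{m+1}\|\wh\phi_z\|^2dt\le(|z|/r)^2I,\qquad\int_m^{m+1}\|\nabla_\bS\wh\phi_z\|^2dt\le4I.
$$
On the circle $\|\phi\|_\infty^2\le c\|\phi\|\,\|\phi\|_{H^1(\bS)}$. Therefore $\int_m^{m+1}\|\wh\phi_z\|_\infty^2\,dt\le c(|z|/r)I$. Since $g-v=\int\phi_z\,\mu_m(dz)$, Minkowski's inequality and \eqref{e:eps} complete the proof of \eqref{e:pert}.

{\it Step 3: integration.} By \eqref{e:pert} and \eqref{e:flux}, for a.e.\ $t\in(m,m+1)$,
$$
-E_g'(t)\ge2\|\partial_t\wh g\|\big((\kappa+q(t))\|\wh g\|-\zeta(t)\big)
\ge2(\kappa+q(t))\big(E_g(t)-\Theta\big)-2\zeta(t)\|\partial_t\wh g\|.
$$
Consequently
$$
E_g(m+1)\le e^{-2\kappa-2\int_m^{m+1}q}\,E_g(m)+c\,\Theta+2\Big(E_g(m)\int_m^{m+1}\zeta^2\Big)^{1/2}.
$$
Multiply by $(er)^{d+2}$ and note that $d+2-2\kappa=4$. \qed

\noindent{\bf Proof of Theorem \ref{t:dim}.} Suppose that the $U_i$ are linearly independent, and choose $R\ge1$ so that they are carried by $B_R$. Take $V_0,\dots,V_n$ from Lemma \ref{l:sep} with $A=C_0^2$. Let $v_i$ be the density of the absolutely continuous part of $V_i^+$, and put
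$$
b_i(m):=\Big(V_i^+(\overline B_{r/e})-\sum_{l\ne i}V_l^+(\overline B_{r/e})\Big)^+.
$$
Then
\begin{equation}\label{e:excl}
v_iv_l=0\ \text{ a.e.}\qquad\text{and}\qquad b_i(m)b_l(m)=0\qquad\text{for }i\ne l.
\end{equation}
By Lemma \ref{l:sep} and \eqref{e:J1}, $\int_{\overline B_{r/e}}J(x-y)V_i(dy)\le C_0b_i(m)J(x)$ for $|x|>r$. So, by \eqref{e:A2}, Lemma \ref{l:step} applies to $v_i$ with $b=C_0b_i(m)$ as soon as $\sigma(r)\le1$.

Fix $\Lambda\ge2n+3$ so large that $C_1e^{2-\Lambda/2}\le\frac12$. Let $s_i(t)$ and $\theta_i=\theta_i(m)\in[e^{2-\Lambda},e^2]$ be the quantities attached to $v_i$ in Lemma \ref{l:step}. Call the index $i$ {\it exceptional} at step $m$ if $d=2$ and $s_i=1$ on a subset of $(m,m+1)$ of measure greater than $\frac12$. Put $\theta_i^*:=C_1$ if $i$ is exceptional, and $\theta_i^*:=\theta_i$ otherwise. Then
\begin{equation}\label{e:prod}
\prod_{l\ne i}\theta_l^*\le e^{-\gamma_0}\quad(i=0,\dots,n),\qquad\prod_{l=0}^n\theta_l^*\le e^{-\gamma_1}.
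\end{equation}
Indeed, $\sum_ls_l(t)\le1$ for a.e.\ $t$. If no index is exceptional, \eqref{e:prod} follows from Lemma \ref{l:sphere}(b),(c), which remain true for $p\wedge\Lambda$ since $\Lambda\ge2n+3$. If one index is exceptional, then no other index $l$ is, and each of them has $\theta_l\le e^{2-\Lambda/2}$. In that case all the products are at most $\frac12$.

If $i$ is not exceptional, then
\begin{equation}\label{e:poinc}
\|v_i\|_m\le4[v_i]_m.
\end{equation}
By \eqref{e:polar}, it suffices to find $t\in(m,m+1)$ with $H_{v_i}(t)\le8E_{v_i}(m)$. For $d\ge3$ such a $t$ exists because $\kappa\ge\frac12$. For $d=2$ it exists because, by Lemma \ref{l:sphere}(a), $H_{v_i}\le4\|\nabla_\bS\wh v_i\|^2$ on a set of measure at least $\frac12$.

Put $\eta:=e^{2-\Lambda}/(8C_1)$ and
$$
w_i(m):=\max\big\{[\mu_m*v_i]_m,\ \eta\|v_i\|_m,\ \eta^2\|v_i\|_{m-1}\big\}.
$$
We claim that there are $m_0<0$ and $c_1>0$ such that, for $m\le m_0$,
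\begin{align}
w_i(m+1)&\le\theta_i^*w_i(m)+c_1\eps_m^*\big(w_i(m)+b_i(m)\big),\label{e:rec1}\\
b_i(m+1)&\le b_i(m)+c_1w_i(m).\label{e:rec2}
\end{align}
Inequality \eqref{e:rec2} holds because $b_i(m+1)-b_i(m)\le\int_{B_r\setminus B_{r/e}}v_i\le c\|v_i\|_{m-1}$.

For \eqref{e:rec1}, write $w=w_i(m)$ and $b=b_i(m)$, and consider the three entries of $w_i(m+1)$. By Lemma \ref{l:step}, \eqref{e:smooth} and the bound $\theta_i\ge e^{2-\Lambda}$, the first is at most
$$
\big(\theta_i^2w^2+c\,\eps_m^*w(w+b)\big)^{1/2}+c\,\eps_mw\le\theta_iw+c\,\eps_m^*(w+b).
$$
The third is at most $\eta w\le\theta_iw$. By \eqref{e:N1}, the second is at most $C_1\eta\|v_i\|_m\le C_1w$, which is enough if $i$ is exceptional. If $i$ is not exceptional, then \eqref{e:poinc} and \eqref{e:smooth} give
$$
C_1\eta\|v_i\|_m\le4C_1\eta\big(1+c\,\sigma(r)\eta^{-2}\big)w\le8C_1\eta w\le\theta_iw
$$
for all sufficiently negative $m$. This proves the claim.

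Now define, with a constant $L\ge1$ to be chosen,
\begin{equation}\label{e:Phi}
\Phi(m):=L\prod_{l=0}^nw_l(m)+\sum_{i=0}^nb_i(m)\prod_{l\ne i}w_l(m).
\end{equation}
Insert \eqref{e:rec1} and \eqref{e:rec2} into $\Phi(m+1)$ and expand. Each monomial contains, for every index $l$, exactly one of the factors $w_l(m)$ and $b_l(m)$. By \eqref{e:excl}, the monomials with two or more factors of the second kind vanish. Each of the others is at most $\Phi(m)$. Collecting the terms without $\eps_m^*$ and using \eqref{e:prod}, we get
$$
\Phi(m+1)\le\big(Le^{-\gamma_1}+(n+1)c_1\big)\prod_lw_l(m)+e^{-\gamma_0}\sum_ib_i(m)\prod_{l\ne i}w_l(m)+c(L)\,\eps_m^*\Phi(m).
$$
Choose $L$ so that $Le^{-\gamma_1}+(n+1)c_1\le Le^{-\gamma_1/2}$, and put $\gamma:=\gamma_0\wedge(\gamma_1/2)$. Then
$$
\Phi(m+1)\le(e^{-\gamma}+c\,\eps_m^*)\,\Phi(m),\qquad m\le m_0.
$$
If $d=2$, then $\sum\eps_m^*<\infty$. If $d\ge3$, then $\gamma>0$ and $\eps_m^*\to0$ as $m\to-\infty$. In both cases $\Phi(m')\le c\,\Phi(m)$ for all $m\le m'\le m_0$. By \eqref{e:A1}, $w_i(m)\to0$ as $m\to-\infty$, while $b_i(m)$ stays bounded. Hence $\Phi(m')=0$ for every $m'\le m_0$.

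On the other hand, $w_i(m)>0$ for all sufficiently negative $m$ unless $v_i=0$ a.e. If $v_i=0$ a.e., then $V_i^+$ is a non-zero multiple of $\delta_0$. The other measures $V_l^+$ then have no atom, so $v_l\ne0$ for $l\ne i$, and $b_i(m)\to V_i^+(\{0\})>0$. In either case $\Phi(m)>0$ for all sufficiently negative $m$. This is a contradiction. \qed

\section{Green potentials and Boundary Harnack principle}

We take $Q=0$ and put $O:=D\cap B_R$ and $\rho:=R/10$. Let $\sH^0(O)$ be the class of functions
$$
f=\phi+G_O\sL\phi,\qquad 0\le\phi\in C_c^\infty(\{|y|>9\rho\}).
$$
By \eqref{e:dynkin}, $f(x)=\E_x[\phi(X_{\tau_O})]$ in $O$. So $f$ is non-negative and regular harmonic in $O$. It is also continuous in $O$, and it is an $O$-solution in $B_{9\rho}$.

Let $f\in\sH(D,0,R)$, and fix finitely many points of $O$. We can approximate $f\1_{B_R^c}$ by functions $\phi$ as above, in $L^1$ of the sum of the exit distributions from these points. Therefore
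\begin{equation}\label{e:approx}
\text{on each finite subset of $O$, every $f\in\sH(D,0,R)$ is a limit of functions in $\sH^0(O)$.}
\end{equation}
We call $f\in\sH^0(O)$ {\it normalized} if $\int f\,(1\wedge J)=1$. The two-sided bound \eqref{e:bhp} below is a case of the boundary Harnack inequality of \cite{BKuK}. We include its proof because we also need the representation of $f$ as a potential.

\begin{lemma}\label{l:rep}
There are $c>0$, $\rho_0\in(0,\rho)$ and an increasing function $\omega$ with $\omega(0+)=0$, all depending only on $d,j,R$, with the following property. For each normalized $f\in\sH^0(O)$ there is a function $F$ on $B_R$ such that $f=G_OF$ in $O\cap B_\rho$ and
\begin{equation}\label{e:F}
\|F\|_{L^2(B_R)}+\sup_{B_{2\rho}}|F|\le c,\qquad|F(x)-F(0)|\le\omega(|x|)\quad\text{for }x\in B_{2\rho}.
\end{equation}
Moreover,
\begin{equation}\label{e:bhp}
c^{-1}T_O\le f\le c\,T_O\qquad\text{in }O\cap B_{\rho_0}.
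\end{equation}
\end{lemma}

\pf By \eqref{e:J2}, $J_\rho*f\le c$ in $B_R$. Lemmas \ref{l:kato}(a) and \ref{l:mean} give $f\le c$ in $B_{8\rho}$. Then Lemma \ref{l:kato}(b) gives $\int_{B_{6\rho}}|\nabla f|^2\le c$.

Take $\chi\in C_c^\infty(B_{4\rho})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3\rho}$. Then $\chi f\in H_0^1(O)$. For $w\in C_c^\infty(O)$ we have $\sE(\chi f,w)=\sE(\chi f,w)-\sE(f,\chi w)=\int Fw$, where
$$
F(x):=-f(x)\sL\chi(x)-2\nabla\chi(x)\cdot\nabla f(x)-\int(\chi(y)-\chi(x))(f(y)-f(x))J(x-y)\,dy.
$$
For $|x|\ge5\rho$ this equals $-J*(\chi f)(x)$, which is bounded by $c$. In $B_{5\rho}$, the part of the integral with $|x-y|\ge\rho$ is bounded by $c$, and the part with $|x-y|<\rho$ has $L^2$ norm at most $c\|\nabla f\|_{L^2(B_{6\rho})}$. In $B_{2\rho}$ the formula reduces to
$$
F(x)=\int(1-\chi(y))f(y)J(x-y)\,dy.
$$
With \eqref{e:J2} and \eqref{e:J3}, these observations prove \eqref{e:F}.

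It follows that $\chi f=G_OF$ a.e. By continuity, $f=G_OF$ everywhere in $O\cap B_\rho$. Thus $f(x)=T_O(x)\int F(y)K_O(y,x)\,dy$ there, and the upper bound in \eqref{e:bhp} follows from \eqref{e:F} and \eqref{e:K}.

For the lower bound, choose $\rho_0<\rho/4$, independently of $f$ and $O$, so that $\int_{B_{4\rho_0}}f\le\frac12$. Put $O':=O\cap B_{2\rho_0}$. By \eqref{e:IW} and \eqref{e:J2}, $f\ge c^{-1}T_{O'}$ in $O'$. Next apply \eqref{e:dynkin} to a cut-off function equal to one on $B_{\rho_0}$ and supported in $B_{2\rho_0}$, as in \cite[Lemma 4.2]{KSV}. This gives $\P_x(|X_{\tau_{O'}}|\ge2\rho_0)\le c\,T_{O'}(x)$ for $x\in O\cap B_{\rho_0}$. By the strong Markov property, $T_O\le(1+c\sup T_{B_R})\,T_{O'}$ in $O\cap B_{\rho_0}$. \qed

\noindent{\bf Proof of Theorem \ref{t:main}.} By \eqref{e:approx}, it is enough to prove \eqref{e:main} for normalized $f\in\sH^0(O)$. Suppose that this fails for some $R$ and $\eps$. Then for every large $\ell$ it fails with $r=1/\ell$ for some set $O_\ell=D_\ell\cap B_R$ with $0\in\partial D_\ell$.

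Choose any $y_{\ell,0}\in O_\ell\cap B_{1/\ell}$. Since no choice of $n$ or fewer points works, we can successively choose $y_{\ell,1},\dots,y_{\ell,n}\in O_\ell\cap B_{1/\ell}$ with the following property. For $1\le k\le n$ and all real numbers $\psi_0,\dots,\psi_{k-1}$, there is a normalized $f\in\sH^0(O_\ell)$ such that
\begin{equation}\label{e:fail}
\Big|f(y_{\ell,k})-\sum_{i<k}\psi_if(y_{\ell,i})\Big|>\eps f(y_{\ell,k}).
\end{equation}

Pass to a subsequence as in Proposition \ref{p:comp}. By Theorem \ref{t:dim}, the limits satisfy $U_k=\sum_{i<k}t_iU_i$ for some $k\ge1$ and real numbers $t_i$. Comparing total masses gives $\sum t_i=1$. Hence the functions
$$
v_\ell:=K_{O_\ell}(\cdot,y_{\ell,k})-\sum_{i<k}t_iK_{O_\ell}(\cdot,y_{\ell,i})
$$
have integral zero, are bounded in $L^1$, and tend to $0$ in $L^2(\{|x|>s\})$ for each $s>0$.

Let $f_\ell$ satisfy \eqref{e:fail} with $\psi_i:=t_iT_{O_\ell}(y_{\ell,k})/T_{O_\ell}(y_{\ell,i})$, and let $F_\ell$ be the function given by Lemma \ref{l:rep}. Divide \eqref{e:fail} by $T_{O_\ell}(y_{\ell,k})$. For $s<\rho$ and large $\ell$, \eqref{e:bhp} and \eqref{e:F} yield
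$$
c^{-1}\eps\le\Big|\int F_\ell v_\ell\Big|=\Big|\int(F_\ell-F_\ell(0))\,v_\ell\Big|\le\omega(s)\|v_\ell\|_1+c\|v_\ell\|_{L^2(\{|x|>s\})}.
$$
Letting $\ell\to\infty$ and then $s\downarrow0$, we reach a contradiction. \qed

\noindent{\bf Proof of Corollary \ref{c:asym}.} The class $\sH(D,Q,R)$ grows as $R$ decreases. By \eqref{e:approx} and \eqref{e:bhp}, any two functions in $\sH_Q$ are comparable near $Q$. Fix one of them, $f_*$.

Let $g_0,\dots,g_n\in\sH_Q$, and choose $R$ so that they all belong to $\sH(D,Q,R)$. Given $\eps>0$, there is a unit vector $t^\eps\in\R^{n+1}$ such that $\sum_lt_l^\eps g_l$ vanishes at the $n$ points of Theorem \ref{t:main}. Then $|\sum_lt_l^\eps g_l|\le\eps\sum_lg_l$ near $Q$. If $t$ is a limit point of $t^\eps$ as $\eps\downarrow0$, then $\sum_lt_lg_l=o(f_*)$ at $Q$.

So the span of $\sH_Q$, modulo the functions that are $o(f_*)$, has dimension at most $n$. Any $f_1,\dots,f_n\in\sH_Q$ that span this quotient have the required property. \qed

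\section{An example}

In this section $\alpha$ and $N$ are as in Theorem \ref{t:sharp}. We may assume that $\alpha>1$. For a domain $\Omega\subset\bS$ with first Dirichlet eigenvalue $\lambda$, let $p_\Omega>0$ be defined by $p_\Omega(p_\Omega+d-2)=\lambda$.

Let $e_1,\dots,e_N$ be unit vectors forming a regular simplex centred at the origin of $\R^{N-1}\subset\R^d$. The sets
$$
S_i:=\{x\in\bS:\ x\cdot e_i>x\cdot e_l\text{ for all }l\ne i\},\qquad i=1,\dots,N,
$$
are disjoint, and $p_{S_i}<2$. Indeed, for $d=2$ we have $p_{S_i}=\frac32$. For $d=3$, the set $S_i$ is strictly larger than the inscribed cap of angular radius $\frac12\arccos(-\frac13)=\arccos(1/\sqrt3)$. That cap has exponent $2$, as the harmonic polynomial $3(x\cdot e_i)^2-|x|^2$ shows. (The same cone occurs in the Brownian pursuit problem \cite{BG}.) Taking the product of a cone with $\R^{d-3}$ does not change its exponent.

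Each $S_i$ is a convex subset of an open hemisphere, and so is diffeomorphic to a ball. The images of concentric balls exhaust $S_i$, and their exponents decrease continuously from $\infty$ to $p_{S_i}$. Hence there are smooth domains $\Omega_i\Subset\Omega_i'\Subset S_i$ and numbers $\beta,q$ with
$$
\alpha<\beta<p_{\Omega_i'}<p_{\Omega_i}<q<2,\qquad i=1,\dots,N.
$$
Choose also small caps $\Omega_0\Subset\Omega_0'$ with $p_{\Omega_0'}>\beta$, such that the closures of $\Omega'_0,\dots,\Omega_N'$ are disjoint. Put
$$
\Gamma_i:=\{t\omega:\ 0<t<R,\ \omega\in\Omega_i\},\qquad D:=\Gamma_0\cup\dots\cup\Gamma_N.
$$

\begin{prop}\label{p:ex}
If $R$ is small enough, then for each choice of signs $\varsigma_0,\dots,\varsigma_N\in\{-1,1\}$ there is a bounded Borel function $F$ on $\R^d$, constant near $0$, such that $\varsigma_i\,G_DF\ge\frac12T_D$ in $\Gamma_i$ for $i=0,\dots,N$.
\end{prop}

\pf We use test functions of the form $\psi(x)=\chi(x)|x|^b\phi(x/|x|)$, where $\alpha<b<2$, $\phi\in C^\infty(\bS)$, and $0\le\chi\in C_c^\infty(\R^d)$ equals one near $0$. Such a function is of class $C^{1,b-1}$, so $\sA\psi$ is bounded. Near $0$,
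$$
\Delta\psi=|x|^{b-2}\big(\Delta_\bS\phi+b(b+d-2)\phi\big).
$$
By mollification and dominated convergence, \eqref{e:dynkin} holds for $\psi$ in $D$ and in each $\Gamma_i$.

First take $b=\beta$, $\chi=1$ on $B_1$, and $\phi\ge0$ equal near each $\overline{\Omega}_i$ to the positive first eigenfunction of $\Omega_i'$. Then $\sL\psi\le-1$ in $D$ for all small $R$. Thus $T_D(y)\le\psi(y)\le c|y|^\beta$, with $c$ independent of $R$. For $x\in\Gamma_i$ and $y\in D\setminus\Gamma_i$ we have $|y|\le c|x-y|$. We can therefore fix $R$ so small that
$$
\int_{D\setminus\Gamma_i}T_D(y)J(x-y)\,dy\le cR^{\beta-\alpha}\le\tfrac18,\qquad x\in\Gamma_i,\quad i=0,\dots,N.
$$
By the strong Markov property and \eqref{e:IW}, whenever $|F|\le1$,
\begin{equation}\label{e:weak}
|G_DF-G_{\Gamma_i}F|\le\tfrac18T_{\Gamma_i}\qquad\text{and}\qquad T_D\le\tfrac98T_{\Gamma_i}\qquad\text{in }\Gamma_i.
\end{equation}

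Next let $i\ge1$, and let $g$ be the positive first eigenfunction of $\Omega_i$, with eigenvalue $\lambda<\lambda':=q(q+d-2)$. By Hopf's lemma, $\nabla_\bS g\ne0$ on $\partial\Omega_i$. So $g$ has a smooth extension to $\bS$ which is non-positive outside $\Omega_i$. For small $\eps>0$, the function $\phi:=g+\eps g^2$ has the sign of $g$, and
$$
\Delta_\bS\phi+\lambda'\phi=(\lambda'-\lambda)g+\eps\big(2|\nabla_\bS g|^2+(\lambda'-2\lambda)g^2\big)>0\qquad\text{on }\overline\Omega_i.
$$
Form $\psi$ with this $\phi$, with $b=q$, and with $\chi$ supported in $B_R$. Then $\psi\ge0$ in $\Gamma_i$ and $\psi\le0$ elsewhere, so $G_{\Gamma_i}\sL\psi\le0$ by \eqref{e:dynkin}. Also $\sL\psi\ge c^{-1}|x|^{q-2}-c$ in $\Gamma_i$. Hence $G_{\Gamma_i}(|\cdot|^{q-2})\le c\,T_{\Gamma_i}$. Since $q<2$, there is $\rho>0$ such that $G_{\Gamma_i}\1_{B_\rho}\le\frac18T_{\Gamma_i}$ for $i=1,\dots,N$.

Let $F:=\varsigma_i$ on $\Gamma_i\setminus B_\rho$ for $i\ge1$, and $F:=\varsigma_0$ everywhere else. Then $\varsigma_iG_{\Gamma_i}F\ge\frac34T_{\Gamma_i}$ for all $i\ge0$. By \eqref{e:weak}, $\varsigma_iG_DF\ge\frac58T_{\Gamma_i}\ge\frac12T_D$ in $\Gamma_i$. \qed

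\section{Proofs of Theorems \ref{t:martin} and \ref{t:sharp}}

Let $D$ be a bounded open set. In this section harmonic functions are non-negative, harmonic in $D$, and zero outside $D$. Excessive functions are those of $X$ killed on leaving $D$. Two excessive functions that agree a.e.\ agree everywhere. We use the following facts from the general theory of Kunita and Watanabe \cite{KW} (see also \cite[Section 3]{KSV2}).
\begin{description}
\item{(M1)} The space $D\cup\partial_MD$ is compact and metrizable, and $D$ is open and dense in it. The kernels $M_D(\cdot,\xi)$ are excessive. If $y_\ell\to\xi\in\partial_MD$, then $M_D(x,y_\ell)\,dx\to M_D(x,\xi)\,dx$ vaguely in $D$.
\item{(M2)} Each $M_D(\cdot,\xi)$ is the sum of the Green potential of a measure on $D$ and a harmonic function.
\item{(M3)} The set $\partial_mD$ is Borel. Each harmonic function equals $\int M_D(\cdot,\xi)\,\nu(d\xi)$ for a unique finite measure $\nu$ on $\partial_mD$.
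\end{description}

\noindent{\bf Proof of Theorem \ref{t:martin}.} Suppose that $y_\ell\in D$ tends to $\xi\in\partial_MD$ in the Martin topology and to $Q\in\partial D$ in the Euclidean topology. By Proposition \ref{p:comp} and a translation, a subsequence of $K_D(x,y_\ell)\,dx$ converges to a probability measure $u\,dx+a\delta_Q$, with $u=0$ outside $D$. For $\varphi\in C_c^\infty(D)$ and large $\ell$, \eqref{e:dynkin} gives $\int K_D(\cdot,y_\ell)\sL\varphi=0$. Therefore
\begin{equation}\label{e:eq}
-\sL u=aJ(\cdot-Q)\qquad\text{in }D.
\end{equation}
In particular $u\ne0$.

We have $M_D(\cdot,y_\ell)=t_\ell K_D(\cdot,y_\ell)$, where $t_\ell:=1/K_D(x_0,y_\ell)$ is bounded away from zero by \eqref{e:K}. By (M1), $t_\ell$ tends along the subsequence to some $t\in(0,\infty)$, and
\begin{equation}\label{e:Mu}
M_D(\cdot,\xi)=tu\qquad\text{a.e.}
\end{equation}
This argument applies to a subsequence of any sequence tending to $\partial D$. So $1/K_D(x_0,\cdot)$ is bounded near $\partial D$, and $t\le c(D,x_0)$. By Proposition \ref{p:comp}, for each smooth $\chi$ vanishing on $B(Q,r)$,
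\begin{equation}\label{e:H1}
\chi M_D(\cdot,\xi)\in H_0^1(D),\qquad\|\chi M_D(\cdot,\xi)\|_{H^1}\le c(D,x_0,\chi,r).
\end{equation}

(a) Suppose that a second sequence tends to $\xi$ and to $Q'\ne Q$, with corresponding constants $a'$ and $t'$. By \eqref{e:eq} and \eqref{e:Mu}, $taJ(x-Q)=t'a'J(x-Q')$ for $x\in D$. Take $x$ near $Q$, and then near $Q'$. Since $j$ is strictly decreasing, we get $a=a'=0$. By \eqref{e:H1} for both points and a partition of unity, $u\in H_0^1(D)$. Now \eqref{e:eq} gives $\sE(u,u)=0$, so $u=0$, a contradiction.

Thus $\pi(\xi):=Q$ is well defined. It is continuous by a diagonal argument, and it is onto by compactness.

(b) Given $n+1$ points of $\pi^{-1}(Q)$, apply Proposition \ref{p:comp} to sequences converging to them. By Theorem \ref{t:dim} and \eqref{e:Mu}, their kernels satisfy a non-trivial linear relation a.e., and hence everywhere. The kernels of distinct points of $\partial_mD$ are linearly independent, by the uniqueness in (M3).

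(c) We first note that an integrable harmonic function $h$ satisfies $\sL h=0$ in $D$. Let $O\Subset D$ be open and $\varphi\in C_c^\infty(O)$. For a Borel function $\phi$, let $f_\phi$ equal $\E_\cdot[\phi(X_{\tau_O})]$ in $O$ and $\phi$ elsewhere. If $\phi\in C_c^\infty(\R^d)$, then $f_\phi=\phi+G_O\sL\phi$, so $\int f_\phi\sL\varphi=0$. As a functional of $\phi$, this integral is given by a finite signed measure. So the identity extends to all $\phi\ge0$ with $f_\phi\in L^1$, and in particular to $\phi=h$.

Let $\pi(\xi)=Q$, and apply $\sL$ to the decomposition in (M2). By \eqref{e:eq} we obtain $M_D(\cdot,\xi)=taP_D(\cdot,Q)+h$ with $h$ harmonic, where the first term is absent if $a=0$. Let $\nu$ represent $h$ as in (M3). We must show that $\nu$ is carried by $\pi^{-1}(Q)$.

Fix $r>0$ and put $h':=\int_{\{|\pi(\zeta)-Q|>2r\}}M_D(\cdot,\zeta)\,\nu(d\zeta)$. Take $\chi\in C_c^\infty(B(Q,r))$ with $0\le\chi\le1$ and $\chi=1$ near $Q$. By \eqref{e:H1},
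$$
w:=\chi h'+(1-\chi)M_D(\cdot,\xi)\in H_0^1(D).
$$
This function dominates $h'$. It is quasi-continuous, because $h'$ and $M_D(\cdot,\xi)$ are finite excessive functions. For open $O\Subset D$ and $x\in O$ we thus have $h'(x)\le\E_x[w(X_{\tau_O})]$. The right side is $w$ minus its $\sE$-orthogonal projection onto $H_0^1(O)$ \cite[Section 4.3]{FOT}, and this tends to zero in $H_0^1(D)$ as $O\uparrow D$. Hence $h'=0$. Since $r$ is arbitrary, (c) follows.

(d) By (b), the restriction of $\pi$ to the Borel set $\partial_mD$ is at most $n$-to-one. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke}, $\partial_mD$ is a countable disjoint union of Borel sets on which $\pi$ is injective. This orders each fibre. Let $E_i$ be the set of $Q$ whose fibre has at least $i$ points, and let $\xi_i(Q)$ be the $i$-th of them. These sets and maps are Borel, and the sets $\xi_i(E_i)$ partition $\partial_mD$. Now apply (M3). \qed

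\noindent{\bf Proof of Theorem \ref{t:sharp}.} Let $D$ be the set of Proposition \ref{p:ex}. For $i=0,\dots,N$, choose $y_{\ell,i}\in\Gamma_i$ tending to $0$, and to some $\xi_i$ in the Martin topology. Let $U_i=u_i\,dx+a_i\delta_0$ be limits as in Proposition \ref{p:comp}.

Suppose that $\sum t_iu_i=0$. By \eqref{e:eq}, $\sum t_ia_i=0$, so $\sum t_iU_i=0$. Choose signs with $\varsigma_it_i=|t_i|$, and let $F$ be given by Proposition \ref{p:ex}. Since $F$ is constant near $0$,
$$
\varsigma_i\int F\,dU_i=\lim_{\ell\to\infty}\varsigma_i\frac{G_DF(y_{\ell,i})}{T_D(y_{\ell,i})}\ge\frac12.
$$
Hence $0=\sum t_i\int F\,dU_i\ge\frac12\sum|t_i|$. So $u_0,\dots,u_N$ are linearly independent, and by \eqref{e:Mu} so are the kernels $M_D(\cdot,\xi_i)$. By Theorem \ref{t:martin}(c), at least $N$ points of $\partial_mD$ lie over $0$.

Finally, choose non-negative $\varphi_0,\dots,\varphi_N\in C_c(D)$ such that the matrix $(\int\varphi_lu_i)$ is invertible. The $N+1$ functions $G_D\varphi_l$ belong to $\sH_Q$ for $Q=0$ and are bounded by $c\,T_D$. No non-trivial linear combination of them is $o(T_D)$ at $0$. So Corollary \ref{c:asym} fails with $N$ in place of $n_d$. Its derivation from Theorem \ref{t:main} works for any number of terms, so Theorem \ref{t:main} fails as well. \qed

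\begin{thebibliography}{99}\small

\bibitem{AHL} H. Aikawa, K. Hirata and T. Lundh, Martin boundary points of a John domain and unions of convex sets. {\it J. Math. Soc. Japan} {\bf 58} (2006), 247--274.

\bibitem{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, Variational problems with two phases and their free boundaries. {\it Trans. Amer. Math. Soc.} {\bf 282} (1984), 431--461.

\bibitem{Be} M. Benedicks, Positive harmonic functions vanishing on the boundary of certain domains in $\R^n$. {\it Ark. Mat.} {\bf 18} (1980), 53--72.

\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions. {\it Probab. Theory Related Fields} {\bf 140} (2008), 345--381.

\bibitem{BKuK} K. Bogdan, T. Kumagai and M. Kwa\'snicki, Boundary Harnack inequality for Markov processes with jumps. {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 477--517.

\bibitem{BG} M. Bramson and D. Griffeath, Capture problems for coupled random walks. In {\it Random Walks, Brownian Motion, and Interacting Particle Systems}, Birkh\"auser, 1991, 153--188.

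\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. {\it J. Funct. Anal.} {\bf 22} (1976), 366--389.

\bibitem{CS} L. Caffarelli and S. Salsa, {\it A Geometric Approach to Free Boundary Problems}. Amer. Math. Soc., 2005.

\bibitem{CKSV1} Z.-Q. Chen, P. Kim, R. Song and Z. Vondra\v{c}ek, Boundary Harnack principle for $\Delta+\Delta^{\alpha/2}$. {\it Trans. Amer. Math. Soc.} {\bf 364} (2012), 4169--4205.

\bibitem{CKSV2} Z.-Q. Chen, P. Kim, R. Song and Z. Vondra\v{c}ek, Sharp Green function estimates for $\Delta+\Delta^{\alpha/2}$ in $C^{1,1}$ open sets and their applications. {\it Illinois J. Math.} {\bf 54} (2010), 981--1024.

\bibitem{CW1} Z.-Q. Chen and J.-M. Wang, Boundary Harnack principle for non-local operators on metric measure spaces. arXiv:2312.02455.

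\bibitem{CW2} Z.-Q. Chen and J.-M. Wang, Boundary Harnack principle for diffusion with jumps on metric measure spaces. arXiv:2608.13976.

\bibitem{CTV} M. Conti, S. Terracini and G. Verzini, On a class of optimal partition problems related to the Fu\v{c}\'{\i}k spectrum and to the monotonicity formulae. {\it Calc. Var. Partial Differential Equations} {\bf 22} (2005), 45--72.

\bibitem{E} A. Ehrhard, In\'egalit\'es isop\'erim\'etriques et int\'egrales de Dirichlet gaussiennes. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 17} (1984), 317--332.

\bibitem{FH} S. Friedland and W. K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions. {\it Comment. Math. Helv.} {\bf 51} (1976), 133--161.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, {\it Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.

\bibitem{JK} T. Juszczyszyn and M. Kwa\'snicki, Martin kernels for Markov processes with jumps. {\it Potential Anal.} {\bf 47} (2017), 313--335. arXiv:1509.05677.

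\bibitem{Ke} A. S. Kechris, {\it Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek, Potential theory of subordinate Brownian motions with Gaussian components. {\it Stochastic Process. Appl.} {\bf 123} (2013), 764--795. arXiv:1106.5858.

\bibitem{KSV2} P. Kim, R. Song and Z. Vondra\v{c}ek, Accessibility, Martin boundary and minimal thinness for Feller processes in metric measure spaces. {\it Rev. Mat. Iberoam.} {\bf 34} (2018), 541--592. arXiv:1510.04571.

\bibitem{KW} H. Kunita and T. Watanabe, Markov processes and Martin boundaries I. {\it Illinois J. Math.} {\bf 9} (1965), 485--526.

\bibitem{LZ} J. Liang and C. Zhang, Boundary Harnack principle for a mixed order elliptic equation in a Lipschitz epigraph. arXiv:2612.12585.

\bibitem{Ro} R. T. Rockafellar, {\it Convex Analysis}. Princeton University Press, 1970.

\bibitem{Sp} E. Sperner, Zur Symmetrisierung von Funktionen auf Sph\"aren. {\it Math. Z.} {\bf 134} (1973), 317--327.

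\bibitem{W} J.-M. Wang, Dirichlet heat kernel estimates for isotropic L\'evy processes with Gaussian components in Lipschitz open sets. arXiv:2503.12128.

\end{thebibliography}

\end{document}
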